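\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[left=2.65cm,right=2.65cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\psl}{(-\Delta)^s_p}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\W}{W^{s,p}_0(\Omega)}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title[A short proof of global regularity for $\psl$]{A short proof of global H\"older regularity for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Iannizzotto, Mosconi and Squassina that weak solutions of the Dirichlet problem for the fractional $p$-Laplacian with bounded reaction are H\"older continuous up to the boundary. The solution is compared with a constant, with a power of the distance from a point, and with one of its own translates. There is no Harnack inequality and no iteration, and all $p>1$ are treated at once.
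\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec1}

\noindent
Let $\Omega\subset\R^N$ ($N>1$) be a bounded domain of class $C^{1,1}$, and let $p\in(1,\infty)$, $s\in(0,1)$, $f\in L^\infty(\Omega)$. This note concerns the weak solution of
\beq\label{bvp}
\begin{cases}
\psl u=f & \text{in $\Omega$} \\
u=0 & \text{in $\Omega^c$,}
\end{cases}
\eeq
that is, the minimizer of
\[u\mapsto\frac{1}{p}\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy-\int_\Omega fu\,dx\]
among the functions of $W^{s,p}(\R^N)$ vanishing a.e.\ in $\Omega^c$. We write $\delta(x)={\rm dist}(x,\Omega^c)$.
\vskip2pt
\noindent
Global H\"older continuity of $u$ is due to Iannizzotto, Mosconi and Squassina \cite{IMS0,IMS}. They obtain a local estimate by iterating a weak Harnack inequality with tail terms. They then bound $|u|$ by a multiple of $\delta^s$, using a barrier built from a half-space solution and a change of variables, and they patch the two estimates together.
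\vskip2pt
\noindent
Several other routes to the local estimate are available. There are De Giorgi type iterations \cite{DKP,C,CDI} and iterated difference quotient estimates \cite{BLS,GL}. There is also the Ishii--Lions method for viscosity solutions \cite{BT,X}, which reaches weak solutions through their continuity and the equivalence of the two notions. At the boundary, \cite{KKP} uses an iteration under a measure density condition, and \cite{BQ} uses homogeneous barriers in cones. The optimal exponent $s$ is obtained in \cite{IM1}, and unbounded reactions are treated in \cite{IM2}. All the proofs of global regularity that we know rest on a local regularity theorem.
\vskip2pt
\noindent
Our purpose is to prove the main theorem of \cite{IMS0} directly from the weak formulation:

\begin{theorem}\label{main}
There are $\alpha\in(0,s)$, depending only on $N,p,s$, and $C_\Omega>0$, depending only on $N,p,s,\Omega$, such that every weak solution $u$ of \eqref{bvp} belongs to $C^\alpha(\overline\Omega)$ and satisfies
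\[\|u\|_{C^\alpha(\overline\Omega)}\le C_\Omega\|f\|_{L^\infty(\Omega)}^\frac{1}{p-1}.\]
\end{theorem}

\noindent
The proof has two independent parts:
\begin{itemize}[leftmargin=0.7cm]
\item[{\bf (a)}] Interior regularity: a bound $|u|\le A\delta^\alpha$ implies $u\in C^\alpha(\R^N)$. We test with $(u(\cdot+h)-u-t)_+$. The resulting integrand is non-negative, so the singular kernel may be replaced by the smaller kernel $(R\rho+|x-y|)^{-N-ps}$, where $\rho$ is essentially $|h|$. This kernel is integrable, and for large $R$ it hardly changes under translation by $h$. What remains is a pointwise inequality between real numbers.
\item[{\bf (b)}] Boundary regularity: $|u|\le A\delta^\alpha$ holds for some small $\alpha$. We test with $(u-A|x-z|^\alpha)_+$, where $z\notin\overline\Omega$. The contribution of the power tends to $0$ with $\alpha$, while the exterior of $\Omega$ gives a fixed gain.
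\end{itemize}
We use no Sobolev or Caccioppoli inequality, no tail estimate, no principal value, and no previous regularity result.
\vskip2pt
\noindent
Several of the ideas are borrowed. Reducing a modulus of continuity to a boundary estimate by comparison with translates is the classical Haar--Rad\'o device. Working at a pair of points where the H\"older quotient is nearly maximal comes from Ishii and Lions \cite{IL}, and its use for $\psl$ in \cite{BT} is the closest precedent of {\bf (a)}. Matching the jumps from two points so that they land at the same place is the basic coupling of jump processes (see \cite{LSW}). In {\bf (b)}, the test function is that of the comparison principle in \cite{LL}, and the gain from the exterior is the mechanism of the non-local lemma in \cite{IMS0}. The use of a small exponent goes back at least to \cite{S}, and the formula for powers is known \cite{FS,DQ}, though we prove it below. What we believe to be new is the replacement of the kernel in {\bf (a)}, together with the pointwise inequality that follows it.

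\section{Preliminaries and notation}\label{sec2}

\noindent
We set $d={\rm diam}(\Omega)$ and $J(t)=|t|^{p-2}t$. The only properties of $J$ that we need are that it is continuous, odd, strictly increasing and positively $(p-1)$-homogeneous. Balls are centered at $0$ unless a center is indicated. Let
\[\W=\big\{u\in W^{s,p}(\R^N):\,u=0\ \text{a.e.\ in $\Omega^c$}\big\}.\]
If $\varphi\in\W$ and $v:\R^N\to\R$ is a measurable function with
\beq\label{fin}
\int_\Omega\int_{\R^N}\frac{|v(x)-v(y)|^p}{|x-y|^{N+ps}}\,dy\,dx<\infty,
\eeq
then by H\"older's inequality the integral
\[\E(v,\varphi)=\iint_{\R^N\times\R^N}\frac{J(v(x)-v(y))\,(\varphi(x)-\varphi(y))}{|x-y|^{N+ps}}\,dx\,dy\]
converges absolutely. A {\em weak solution} of \eqref{bvp} is a function $u\in\W$ such that
\[\E(u,\varphi)=\int_\Omega f\varphi\,dx\qquad\text{for all $\varphi\in\W$.}\]
If $f=0$, the choice $\varphi=u$ gives $u=0$. Otherwise we may divide $u$ by $\|f\|_{L^\infty(\Omega)}^{1/(p-1)}$. So from now on {\em $u$ denotes a weak solution with $\|f\|_{L^\infty(\Omega)}\le1$}. Note that $-u$ is such a solution as well.
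\vskip2pt
\noindent
For any two functions $g,v$ and any $t\in\R$, the function $w=(g-v-t)_+$ satisfies
\beq\label{mon}
\big[J(g(x)-g(y))-J(v(x)-v(y))\big]\,(w(x)-w(y))\ge0,
\eeq
because $w(x)>w(y)$ implies $g(x)-g(y)>v(x)-v(y)$. Here is a first consequence.

\begin{lemma}\label{ci}
{\rm (Comparison inequality)} Let $v:\R^N\to[0,\infty)$ satisfy \eqref{fin}, and set $w=(u-v)_+$. Then $w\in\W$ and
\[\int_\Omega w\,dx\ge\E(v,w)+2\int_\Omega w(x)G_v(x)\,dx,\qquad G_v(x)=\int_{\Omega^c}\frac{J(v(x))-J(v(x)-v(y))}{|x-y|^{N+ps}}\,dy.\]
The integrand defining $G_v$ is non-negative.
\end{lemma}

\begin{proof}
We have $0\le w\le|u|$ and $|w(x)-w(y)|\le|u(x)-u(y)|+|v(x)-v(y)|$. Hence $w\in\W$ by \eqref{fin}, and $\E(u,w)\le\int_\Omega w\,dx$. The numerator of the integrand of $\E(u,w)-\E(v,w)$ is non-negative on $\Omega\times\Omega$ by \eqref{mon}, and it vanishes on $\Omega^c\times\Omega^c$. On $\Omega\times\Omega^c$ it equals
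\[\big[J(u(x))-J(v(x)-v(y))\big]w(x)\ge\big[J(v(x))-J(v(x)-v(y))\big]w(x),\]
since $u>v$ wherever $w>0$. The set $\Omega^c\times\Omega$ gives the same contribution by symmetry. The last assertion follows from $v(y)\ge0$.
\end{proof}

\section{Interior regularity}\label{sec3}

\noindent
The following result turns decay at the boundary into H\"older continuity, with the same exponent. It holds in any bounded open set.

\begin{theorem}\label{int}
{\rm (H\"older estimate)} Let $0<\alpha<1$ with $\alpha(p-1)\le ps$, and assume that $|u|\le A\delta^\alpha$ a.e.\ for some $A>0$. Then $u$ has a continuous representative, and
\[|u(x)-u(y)|\le\max\big\{2A,\,Cd^{\frac{ps}{p-1}-\alpha}\big\}\,|x-y|^\alpha\qquad\text{for all $x,y\in\R^N$,}\]
with $C>0$ depending only on $N,p,s,\alpha$.
\end{theorem}

\begin{proof}
Let $\gamma=(N+ps)/(p-1)$, and let $\Lambda$ be the Lipschitz constant of $\sigma\mapsto\sigma^\gamma$ on $[1/2,2]$. Fix $R\ge2$ so large that $4\Lambda R^{\alpha-1}\le1$. Since $u$ is bounded, for $\eps\in(0,d)$ the number
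\[M=\mathop{\rm ess\,sup}_{(x,y)\in\R^N\times\R^N}\frac{|u(x)-u(y)|}{(|x-y|+\eps)^\alpha}\]
is finite. We claim that
\beq\label{claim}
M>2A\quad\Longrightarrow\quad M\le Cd^{\frac{ps}{p-1}-\alpha},
\eeq
with $C$ depending only on $N,p,s,\alpha$. The claim implies the theorem. Indeed, letting $\eps\to0$ along a sequence gives the asserted inequality for a.e.\ $(x,y)$. Averaging over $B_r(x)\times B_r(y)$ and letting $r\to0$ then gives it for all Lebesgue points $x,y$ of $u$, and these are dense. So assume $M>2A$.
\vskip4pt
\noindent
{\em Step 1: the test function.} By the definition of $M$ and Fubini's theorem, there is $h\in\R^N$ such that, with
\[\rho=|h|+\eps,\qquad t=\frac{M\rho^\alpha}{2},\qquad u_h=u(\cdot+h),\]
the function $w=(u_h-u-t)_+\in W^{s,p}(\R^N)$ is positive on a set of positive measure. If one of the points $x$, $x+h$ lies in $\Omega^c$, then $\delta\le|h|$ at the other one. So $|u_h(x)-u(x)|\le A|h|^\alpha\le t$ for a.e.\ such $x$, and $w=0$ a.e.\ outside $\Omega\cap(\Omega-h)$. It follows that $|h|\le d$, hence $\rho\le2d$, and that both $w$ and $w(\cdot-h)$ belong to $\W$. Using them as test functions, we get
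\beq\label{test}
\E(u_h,w)-\E(u,w)=\E(u,w(\cdot-h))-\E(u,w)\le2\int_\Omega w\,dx.
\eeq
{\em Step 2: replacing the kernel.} By \eqref{mon}, the integrand of $\E(u_h,w)-\E(u,w)$ is non-negative. Therefore \eqref{test} remains true if, on its left-hand side, $|x-y|^{-N-ps}$ is replaced by the smaller kernel $k(x-y)$, where
\[k(z)=(R\rho+|z|)^{-N-ps}.\]
Now $k$ and $w$ are integrable and $u$ is bounded, so the terms containing $w(x)$ and $w(y)$ can be integrated separately. By symmetry they are equal, and we obtain
\[\int_\Omega wI\,dx\le\int_\Omega w\,dx,\qquad I(x)=\int_{\R^N}\big[J(u_h(x)-u_h(y))-J(u(x)-u(y))\big]k(x-y)\,dy.\]
Thus $I\le1$ on a subset of $\{w>0\}$ of positive measure. We fix a point $x$ of this subset such that
\beq\label{good}
|u(x)-u(y)|\le M(|x-y|+\eps)^\alpha\qquad\text{for a.e.\ $y\in\R^N$,}
\eeq
which is possible by Fubini's theorem. Translating the variable $y$ in the first term of $I(x)$, we find
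\beq\label{point}
\int_{\R^N}\Big[J(u(x+h)-u(y))\,k(x+h-y)-J(u(x)-u(y))\,k(x-y)\Big]\,dy\le1.
\eeq
{\em Step 3: a pointwise inequality.} For $y$ as in \eqref{good}, put
\[b=u(x)-u(y),\qquad \ell=R\rho+|x-y|,\qquad\theta=\Big(\frac{k(x-y)}{k(x+h-y)}\Big)^\frac{1}{p-1}=\Big(\frac{R\rho+|x+h-y|}{\ell}\Big)^\gamma.\]
The last fraction differs from $1$ by at most $\rho/\ell\le1/R\le1/2$, so $|\theta-1|\le\Lambda\rho/\ell$. Also, $|b|\le M\ell^\alpha=2t(\ell/\rho)^\alpha$ by \eqref{good}. Hence
\[|\theta b-b|\le2\Lambda t\,(\rho/\ell)^{1-\alpha}\le2\Lambda tR^{\alpha-1}\le t/2.\]
On the other hand $u(x+h)-u(y)>b+t$, because $w(x)>0$. By homogeneity and monotonicity of $J$, the integrand in \eqref{point} equals
\[\big[J(u(x+h)-u(y))-J(\theta b)\big]k(x+h-y)\ge\big[J(b+t)-J(b+t/2)\big]k(x+h-y)>0.\]
We may therefore discard all $y\notin B_\rho(x)$ in \eqref{point}. For $y\in B_\rho(x)$ we have $k(x+h-y)\ge((R+2)\rho)^{-N-ps}$ and $|b|\le M(2\rho)^\alpha\le4t$. The latter bound gives
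\[J(b+t)-J(b+t/2)\ge m\,t^{p-1},\qquad m=\min_{|\sigma|\le4}\big[J(\sigma+1)-J(\sigma+1/2)\big]>0.\]
So \eqref{point} yields
\[m\,|B_1|\,(R+2)^{-N-ps}\,t^{p-1}\rho^{-ps}\le1.\]
Since $M=2t\rho^{-\alpha}$, this means $M\le C\rho^{\frac{ps}{p-1}-\alpha}$. The exponent is non-negative and $\rho\le2d$, so \eqref{claim} follows.
\end{proof}

\section{Boundary regularity and conclusion}\label{sec4}

\noindent
It remains to check the hypothesis of Theorem \ref{int}. We apply Lemma \ref{ci} twice, first with a constant.

\begin{theorem}\label{apb}
{\rm (A priori bound)} We have $|u|\le A_0$ a.e., with $A_0>0$ depending only on $N,p,s,d$.
\end{theorem}

\begin{proof}
Define $A_0$ by $A_0^{p-1}\int_{\{|z|>d\}}|z|^{-N-ps}\,dz=1$, and take $v\equiv A_0$, $w=(u-A_0)_+$. Then $\E(v,w)=0$. Moreover $G_v\ge1$ in $\Omega$, since $x\in\Omega$ and $|x-y|>d$ imply $y\in\Omega^c$. Lemma \ref{ci} gives $\int_\Omega w\,dx\ge2\int_\Omega w\,dx$, so $w=0$ a.e. The same applies to $-u$.
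\end{proof}

\noindent
The second choice is a power, for which the operator is computed by scaling.

\begin{lemma}\label{pow}
{\rm (Small powers)} Let $0\notin\overline\Omega$ and $0<\alpha<s$. Then $v(x)=|x|^\alpha$ satisfies \eqref{fin}, and
\[\E(v,\varphi)=c(\alpha)\int_\Omega\varphi(x)\,|x|^{\alpha(p-1)-ps}\,dx\qquad\text{for all $\varphi\in\W$,}\]
where $c(\alpha)$ depends only on $N,p,s,\alpha$, and $c(\alpha)\to0$ as $\alpha\to0$.
\end{lemma}

\begin{proof}
For $x\in\Omega$ and $y\in\R^N$ we have $|v(x)-v(y)|\le\min\{|x|^{\alpha-1}|x-y|,\,|x-y|^\alpha\}$. This gives \eqref{fin}, because $\alpha<s<1$ and $|x|$ is bounded away from $0$ in $\Omega$. Let $S$ be the unit sphere, and set
\[\beta=N+\alpha(p-1)-ps,\qquad\Phi(\xi)=\int_0^\infty\varphi(r\xi)\,r^{\beta-1}\,dr\quad(\xi\in S).\]
Then $\Phi\in L^1(S)$ and $\int_S\Phi\,d\xi=\int_\Omega\varphi\,|x|^{\alpha(p-1)-ps}\,dx$. By symmetry, $\E(v,\varphi)$ is twice the integral over $\{|y|<|x|\}$. There we write $x=r\xi$, $y=\tau r\eta$, with $\xi,\eta\in S$ and $0<\tau<1$. Integrating first in $r$, as absolute convergence allows, we get
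\[\E(v,\varphi)=2\int_0^1(1-\tau^\alpha)^{p-1}\tau^{N-1}\iint_{S\times S}\frac{\Phi(\xi)-\tau^{-\beta}\Phi(\eta)}{|\xi-\tau\eta|^{N+ps}}\,d\xi\,d\eta\,d\tau.\]
For fixed $\tau$, the function $|\xi-\tau\eta|^{-N-ps}$ is bounded and symmetric in $\xi,\eta$, and its integral in one variable does not depend on the other. So the stated formula holds with
\[c(\alpha)=2\int_{B_1}\frac{(1-|y|^\alpha)^{p-1}\,(1-|y|^{-\beta})}{|e-y|^{N+ps}}\,dy,\]
where $e\in S$ is arbitrary. Since $N-ps<\beta<N-s$, for $0<\tau<1$ we have
\[0\le1-\tau^\alpha\le1-\tau,\qquad|1-\tau^{-\beta}|\le C(1-\tau)\,\tau^{s-N},\]
with $C$ independent of $\alpha$. (For the second bound, use the mean value theorem if $\tau\ge1/2$, and $|1-\tau^{-\beta}|\le\max\{1,\tau^{-\beta}\}$ if $\tau<1/2$.) As $1-|y|\le|e-y|$, the integrand of $c(\alpha)$ is dominated by $C|y|^{s-N}|e-y|^{p-ps-N}\in L^1(B_1)$. It tends to $0$ pointwise as $\alpha\to0$, so $c(\alpha)\to0$.
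\end{proof}

\begin{theorem}\label{be}
{\rm (Boundary decay)} There are $\alpha\in(0,s)$, depending only on $N,p,s$, and $A>0$, depending only on $N,p,s,\Omega$, such that $|u|\le A\delta^\alpha$ a.e.
\end{theorem}

\begin{proof}
Since $\Omega$ is bounded and of class $C^{1,1}$, there is $r_0>0$ such that every point of $\partial\Omega$ lies on the boundary of an open ball $B\subset\Omega^c$ of radius $r_0$. Set
\[\kappa=(1-2^{1-p})\,|B_{1/4}|\,2^{-N-ps}.\]
By Lemma \ref{pow} we can fix $\alpha\in(0,s)$, depending only on $N,p,s$, with $c(\alpha)\ge-\kappa$. Then we fix $A$ so large that
\beq\label{A}
Ar_0^\alpha\ge A_0,\qquad\kappa A^{p-1}r_0^{\alpha(p-1)-ps}\ge2.
\eeq
Let $z$ be a point of one of the balls $B$, so that $z\notin\overline\Omega$. We show that
\beq\label{z}
|u(x)|\le A|x-z|^\alpha\qquad\text{for a.e.\ $x\in\R^N$.}
\eeq
Translate so that $z=0$, and put $v(x)=A|x|^\alpha$, $w=(u-v)_+$. By Theorem \ref{apb} and \eqref{A}, $w=0$ a.e.\ outside $B_{r_0}$.
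\vskip2pt
\noindent
Let $x\in\Omega$ with $r=|x|<r_0$. Write the center of $B$ as $\lambda e$, with $|e|=1$ and $0\le\lambda<r_0$. Since $|3r/4-\lambda|\le r_0-r/4$, the ball $D=B_{r/4}(3re/4)$ is contained in $B\subset\Omega^c$. For $y\in D$ we have $r/2<|y|<r$, hence $v(x)/2\le v(y)\le v(x)$ and $|x-y|\le2r$. Keeping only $D$ in the integral that defines $G_v$, we obtain
\[G_v(x)\ge(1-2^{1-p})\,v(x)^{p-1}\,|D|\,(2r)^{-N-ps}=\kappa A^{p-1}|x|^{\alpha(p-1)-ps}.\]
Now Lemmas \ref{ci} and \ref{pow}, the inequality $\alpha(p-1)<ps$ and \eqref{A} give
\[\int_\Omega w\,dx\ge\big(c(\alpha)+2\kappa\big)A^{p-1}\int_\Omega w\,|x|^{\alpha(p-1)-ps}\,dx\ge\kappa A^{p-1}r_0^{\alpha(p-1)-ps}\int_\Omega w\,dx\ge2\int_\Omega w\,dx.\]
So $w=0$ a.e. The same applies to $-u$, which proves \eqref{z}.
\vskip2pt
\noindent
Finally, let $z$ range over a countable dense subset of the union of the balls $B$. The closure of this subset contains $\partial\Omega$, so taking the infimum in \eqref{z} gives $|u|\le A\delta^\alpha$ a.e.\ in $\Omega$. In $\Omega^c$ both sides vanish a.e.
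\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As explained in Section \ref{sec2}, we may assume $\|f\|_{L^\infty(\Omega)}\le1$. Take $\alpha$ and $A$ from Theorem \ref{be}. Since $\alpha<s$, Theorem \ref{int} applies. It shows that $u\in C^\alpha(\overline\Omega)$ and bounds the H\"older seminorm in terms of $N,p,s,\Omega$. Theorem \ref{apb} bounds $\|u\|_{L^\infty(\Omega)}$. Undoing the normalization gives the stated estimate.
\end{proof}

\begin{remark}\label{opt}
The regularity of $\partial\Omega$ entered only through the uniform exterior ball condition, and the smallness of $\alpha$ comes only from Theorem \ref{be}. In particular, Theorem \ref{int} allows $\alpha=s$. It can then be combined with the sharper bound $|u|\le C_\Omega\|f\|_{L^\infty(\Omega)}^{1/(p-1)}\delta^s$, proved for $C^{1,1}$ domains in \cite[Theorem 4.4]{IMS} and not used above. This gives Theorem \ref{main} with the optimal exponent $s$ for every $p>1$. That result was anticipated in \cite{IMS0}, and is obtained in \cite{IM1} by means of the higher interior regularity theory.
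\end{remark}

\end{document}
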